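# Unbounded negative magnetoresistance from electron correlation in a Hubbard model with a partly flat band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on-site repulsion produces an arbitrarily large negative magnetoresistance in a partly flat band. The system is the dilute square-lattice Hubbard model with any fixed $U>0$, a second-neighbor hopping slightly above $|t|/2$, and a vanishingly small orthorhombic distortion. The repulsion allows only two of the four combinations of spin and Fermi pocket to be occupied. A Zeeman field, which can be an arbitrarily small fraction of the Fermi energy, therefore switches the system from an unpolarized metal in the flat part of the band to a polarized metal that also fills the dispersive part. Exact bounds on the Kubo formula show that the conductivity then grows by an unbounded factor. At zero temperature, and for a Zeeman splitting of the order of the Fermi energy, this holds uniformly in the relaxation rate. The effect is absent for $U=0$.

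PACS numbers: 71.10.Fd, 72.15.Gd, 75.47.-m

A magnetic field that acts only on spins can still lower the resistance of a metal. Near a ferromagnetic instability it does so by quenching spin fluctuations [1]. Such instabilities are favored by a large density of states [2], and by flat bands in particular [3]. Arita, Kuroki and Aoki [4] proposed that a band which is only partly flat offers a further route: correlation enhances the spin susceptibility, and a modest field moves the majority spins into the dispersive part. With the fluctuation exchange approximation they found a drop of order 10% in the resistance of the square-lattice Hubbard model at $t'=0.5|t|$, $U=2|t|$ and filling $0.4$. A negative magnetoresistance has since been observed in the kagome metal CoSn and attributed to its flat band [5]. We know of no derivation of the effect that is free of approximations.

In this paper we prove that the effect exists and has no upper limit. For every $U>0$ there are bands arbitrarily close to that of Ref. [4] in which a field raises the exact Kubo conductivity by as large a factor as we wish.

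The reason is an exclusion rule. The bottom of the band has two pockets, one flat and one dispersive along the current. Two electrons in the same pocket avoid each other at almost no cost. Two electrons in different pockets cannot do so unless their spins are parallel. In zero field the electrons take both spin states of the flat pocket. In a weak field they take the majority-spin states of both pockets.

The two-body fact behind this rule is known. Mass anisotropy weakens the screening of the repulsion between valleys, which favors valley polarization in approximate and numerical treatments of two-valley gases [6]. Valley polarization has been observed in AlAs [7]. Low-density ferromagnetism from degenerate band minima was proposed by Müller-Hartmann [8], and has been studied near $t'=|t|/2$ with the T-matrix approximation and quantum Monte Carlo [9]. What we add is a proof of the many-body exclusion rule and of its consequence for transport.

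We consider $N=nV$ electrons on a periodic square lattice of $V$ sites, with

$$H=H_0+U\sum_{\mathbf r}n_{\mathbf r\uparrow}n_{\mathbf r\downarrow}+hN_\downarrow,\qquad H_0=\sum_{\mathbf k}\varepsilon_{\mathbf k}n_{\mathbf k}.\tag{1}$$

Here $n_{\mathbf k}=n_{\mathbf k\uparrow}+n_{\mathbf k\downarrow}$, and $h\ge0$ is the Zeeman splitting. As in Ref. [4], the field has no orbital effect. With $s_\mu=\sin^2(k_\mu/2)$ and $\bar s_\mu=1-s_\mu$, the dispersion is

$$\varepsilon_{\mathbf k}=8s_xs_y+8\gamma^2\bar s_x\bar s_y+\delta\,\bar s_xs_y .\tag{2}$$

Up to a constant this is $-2t_x\cos k_x-2t_y\cos k_y+4t'\cos k_x\cos k_y$, with $t_{x,y}=1-\gamma^2\mp\delta/8$ and $t'=(1+\gamma^2)/2-\delta/16$. The band of Ref. [4] is $\gamma=\delta=0$.

We define $D=1/(8\pi\gamma)$ and $E_F=n/2D=4\pi\gamma n$, and study the limit

$$\gamma\to0,\qquad n/\gamma\to0,\qquad \gamma\ln(1/n)\to0,\qquad \delta=\kappa E_F,\tag{3}$$

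with $U>0$ and $0\le\kappa<2$ fixed. An example is $n=\gamma^2$. The symbol $o(\cdot)$ refers to any sequence obeying (3), with $V\to\infty$ taken first. Constants $C$ may depend on the fixed parameters only.

If $\varepsilon_{\mathbf k}\le3E_F$, both $s_xs_y$ and $\bar s_x\bar s_y$ are $o(1)$. These levels therefore form two small pockets, $X$ around $(\pi,0)$ and $Y$ around $(0,\pi)$. With $\mathbf p$ measured from the center of the pocket, and up to $o(E_F)$,

$$\varepsilon=2(\gamma^2p_x^2+p_y^2)\ \text{ in }X,\qquad \varepsilon=\delta+2(p_x^2+\gamma^2p_y^2)\ \text{ in }Y .\tag{4}$$

Each pocket has density of states $D$ per site and spin. Along $x$, the pocket $X$ is flat and $Y$ is dispersive.

We start with the ground-state energy $E_0(\delta,h)$, which fixes the phase diagram.

**Proposition.** *Let $g=\min(\delta,h)$. Then*

$$E_0(\delta,h)=Ne(g)+o(NE_F),\qquad e(g)=\frac{E_F}{2}+\frac g2-\frac{g^2}{8E_F}.\tag{5}$$

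This is the energy of just two free species, with band bottoms $0$ and $g$.

Let us first prove the upper bound. For $h\ge\delta$ we fill the lowest $N$ levels with up spins. This state has no interaction energy, and its energy is $Ne(\delta)+o(NE_F)$.

For $h<\delta$ we put both spins in $X$ and let them avoid each other, as in the dilute two-dimensional Fermi gas [10]. We use $\varepsilon_{\mathbf k}\le8s_y+8\gamma^2\bar s_x$. After orbitals are multiplied by $(-1)^x$, the right side becomes the form $2\sum(|\partial_yf|^2+\gamma^2|\partial_xf|^2)$, where $\partial$ is a nearest-neighbor difference. Give the lattice the spacings $\sqrt{E_F/2}$ along $y$ and $\sqrt{E_F/2}/\gamma$ along $x$. Both tend to zero, the form becomes a discretization of $-E_F\nabla^2$, and the electron density becomes $1/2\pi$.

Now take a continuum square of side $\ell$ with Dirichlet walls. Put in it $\lceil\phi_\pm\ell^2/2\pi\rceil+1$ free fermions of spin up and down, where $\phi_\pm=\frac12\pm h/4E_F$. By Weyl's law their lowest energy per particle tends to $E_F(\phi_+^2+\phi_-^2)+h\phi_-=e(h)$ as $\ell\to\infty$. Sets of codimension two have zero capacity. The lowest energy is therefore approached by smooth, compactly supported fermionic wave functions that vanish whenever two particles meet.

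We fix such a function and sample it on the lattice. It has no double occupancy, and its norm and kinetic energy are convergent Riemann sums. Disjoint copies tile the lattice and hold more than $N$ electrons. Dropping some copies leaves a bounded number of electrons to be placed, at a cost independent of $V$. Taking $\ell\to\infty$ last gives the upper bound in (5).

The lower bound needs two lemmas. The first uses kinetic energy to spread the on-site repulsion over a box, in the spirit of Dyson [11].

Divide the lattice into $L\times L$ boxes $Q$, with $L$ even. We take the side of the lattice to be a multiple of $L$; other sizes leave over a vanishing fraction of the sites. In a box, group the columns into adjacent pairs $j=1,\dots,L/2$, and the rows into pairs $l$. The *column orbital* $u_j$ equals $(-1)^x/\sqrt{2L}$ on the pair $j$ and vanishes elsewhere. The *row orbital* $v_l$ equals $(-1)^y/\sqrt{2L}$ on the pair $l$. These orbitals are orthonormal, and we call their annihilation operators $a_{j\sigma}$ and $b_{l\sigma}$. Singlets between the two kinds are counted by

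$$W_Q=\sum_{j,l}w_{jl}^\dagger w_{jl},\qquad w_{jl}=a_{j\downarrow}b_{l\uparrow}-a_{j\uparrow}b_{l\downarrow}.$$

Let $N_Q$ and $I_Q$ be the numbers of electrons and of doubly occupied sites in $Q$. For a plaquette $p$ let $B_{p\sigma}=\sum_{\mathbf r\in p}(-1)^{x+y}c_{\mathbf r\sigma}$, and put $\Theta_Q=\sum_{p\subset Q,\sigma}B_{p\sigma}^\dagger B_{p\sigma}$. The sum over all plaquettes equals $\sum_{\mathbf k}16s_xs_yn_{\mathbf k}$, so $\sum_Q\Theta_Q\le2H_0$.

**Lemma 1.** $W_Q\le CL^2\ln L\;N_Q(\Theta_Q+I_Q)$.

*Proof.* It suffices to prove $W_Q\le CL^2\ln L\,(\Theta_Q+I_Q)$ for two electrons. Summing over pairs then produces $W_Q$, $(N_Q-1)\Theta_Q$ and $I_Q$.

On triplets $W_Q$ vanishes. For a singlet with symmetric orbital wave function $\psi$, define a function on the box by

$$\Phi_{jl}(x',y')=\sum_{x\in j}\sum_{y\in l}(-1)^{x+y}\,\psi\big((x,y'),(x',y)\big).$$

If $\bar\Phi_{jl}$ is its mean, then

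$$\langle W_Q\rangle=4\sum_{j,l}|\langle u_j\otimes v_l|\psi\rangle|^2=L^2\sum_{j,l}|\bar\Phi_{jl}|^2 .$$

A difference of $\Phi_{jl}$ in $y'$ is a sum of two plaquette differences of $\psi$ in its first argument. The same holds for $x'$ and the second argument. Hence $\sum_{j,l}\sum_{\rm bonds}|\partial\Phi_{jl}|^2\le2\langle\Theta_Q\rangle$.

Any function on the box obeys

$$\max|\Phi-\bar\Phi|^2\le C\ln L\sum_{\rm bonds}|\partial\Phi|^2 .$$

This follows by expanding in Neumann cosines and using the Schwarz inequality, since $\sum(i^2+i'^2)^{-1}\le C\ln L$ over the nonzero modes.

It remains to bound the mean $\Phi^p_{jl}$ of $\Phi_{jl}$ over the plaquette $p$ where the pairs $j$ and $l$ cross. For symmetric $\psi$,

$$2\Phi_{jl}^p=\sum_{\mathbf r\in p}(-1)^{x+y}\psi(\mathbf r,\mathbf r)-\frac12\sum_{\mathbf r,\mathbf r'\in p}(-1)^{x+y}\psi(\mathbf r,\mathbf r'),$$

where $\mathbf r=(x,y)$. This is checked by expanding each argument in $1$, $(-1)^x$, $(-1)^y$ and $(-1)^{x+y}$. The last term consists of four plaquette differences, so $\sum_{j,l}|\Phi_{jl}^p|^2\le C\langle I_Q+\Theta_Q\rangle$. Combining the three estimates proves the lemma. ∎

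The second lemma is the exclusion rule. It makes no assumption about homogeneity or about the direction of the local spin.

**Lemma 2.** *For any state with $\langle H\rangle\le CNE_F$ there is a number $\nu\in[0,2]$ such that*

$$\sum_{\mathbf k\in X}\big(\langle n_{\mathbf k}\rangle-\nu\big)_++\sum_{\mathbf k\in Y}\big(\langle n_{\mathbf k}\rangle-(2-\nu)\big)_+=o(N).\tag{6}$$

*Proof.* Put $M=[\gamma\ln(1/n)]^{-1/2}\to\infty$ and $m=\lceil\sqrt M\rceil$. Let $L$ be the even integer nearest to $\sqrt{M/n}$, so that a box holds about $M$ electrons on average. Then $E_FL^2\ln L\le C/M$, and Lemma 1 gives

$$\sum_Q\langle W_Q/N_Q\rangle\le CN/M ,\tag{7}$$

where the ratio is zero on an empty box.

We first classify the states of a box. Let $N_a$ and $\mathbf S$ be the number and total spin of the electrons in its column orbitals. Write $\mathbf S^2=S(S+1)$ and $\lambda_{1,2}=N_a/2\pm S$. Define the projectors

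$$\Pi_2:\ \lambda_2\ge m,\qquad \Pi_1:\ \lambda_2<m,\ \lambda_1\ge2m,\qquad \Pi_0:\ \lambda_2<m,\ \lambda_1<2m .$$

Removing a column electron lowers $\lambda_1$ or $\lambda_2$ by one, so it never raises the index of $\Pi$. On $\Pi_1$ we have $2S>m$.

As in the theory of double exchange [12], the $2\times2$ matrix of operators

$$P=\frac{S+1+\boldsymbol\sigma\cdot\mathbf S}{2S+1}$$

projects an additional spin $\frac12$ and $\mathbf S$ onto total spin $S+\frac12$. Put $G_X=\Pi_2+\Pi_1P$ and $G_Y=\Pi_0+\Pi_1P$. For an orbital $f$ in the span of the $u_j$ we take $G=G_X$, and for $f$ in the span of the $v_l$ we take $G=G_Y$. We split the annihilation operator of $f$ as

$$c_\sigma(f)=\tilde c_\sigma(f)+d_\sigma(f),\qquad \tilde c_\sigma(f)=\sum_\tau G_{\sigma\tau}c_\tau(f).$$

We claim that, for normalized $f$,

$$\sum_\sigma\{\tilde c_\sigma^\dagger,\tilde c_\sigma\}\le R+\frac Cm,\qquad R=\begin{cases}2\Pi_2+\Pi_1&\text{(columns)},\\ 2\Pi_0+\Pi_1&\text{(rows)}.\end{cases}\tag{8}$$

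Note that the two values of $R$ add up to $2$.

The left side of (8) commutes with $\lambda_1$ and $\lambda_2$, so we may treat the three classes separately. For column orbitals it vanishes on $\Pi_0$, and on $\Pi_2$ it is at most $\sum_\sigma\{c^\dagger_\sigma,c_\sigma\}=2$. For row orbitals these two classes are interchanged. On $\Pi_1$, in both cases, it is at most

$$\sum_{\tau,\tau'}c^\dagger_{\tau'}P_{\tau'\tau}c_\tau+\sum_{\sigma,\tau,\tau'}P_{\sigma\tau}c_\tau c^\dagger_{\tau'}P_{\tau'\sigma}.$$

An operator $c_\tau$ changes $S$ by at most $\frac12$ and has a bounded commutator with $\mathbf S$. The entries of $P$ therefore commute with each other, and with $c$ and $c^\dagger$, up to operators of norm $O(1/m)$. Reordering and using $P^2=P$ leaves

$$\sum_{\tau,\tau'}P_{\tau'\tau}\{c^\dagger_{\tau'},c_\tau\}=\sum_\tau P_{\tau\tau}=1+\frac1{2S+1},$$

which proves (8).

Next we claim that the operators $d$ count few electrons:

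$$\sum_{j,\sigma}d_\sigma^\dagger(u_j)d_\sigma(u_j)\le5m,\qquad \sum_{l,\sigma}d_\sigma^\dagger(v_l)d_\sigma(v_l)\le\frac{W_Q}m .\tag{9}$$

The first sum is $\sum_ja_j^\dagger[\Pi_0+\Pi_1(1-P)]a_j$, with spin indices contracted. The term with $\Pi_0$ requires $N_a<3m$, so it is at most $3m$.

The other term requires $\lambda_2\le m$ and is at most $z=\sum_ja_j^\dagger(1-P)a_j$. By rotational covariance, $P$ selects the removals that leave spin $S-\frac12$, and $1-P$ those that leave $S+\frac12$. The corresponding values of $\boldsymbol\sigma\cdot\mathbf S$ are $S-\frac12$ and $-(S+\frac32)$. Thus

$$(S-\tfrac12)(N_a-z)-(S+\tfrac32)z=\sum_ja_j^\dagger(\boldsymbol\sigma\cdot\mathbf S)a_j=2S(S+1)-\tfrac32N_a .$$

This gives $z=2\lambda_2(S+1)/(2S+1)\le2m$, and the first bound follows.

For the second bound we expand $W_Q=\sum_lb_l^\dagger(N_a/2-\boldsymbol\sigma\cdot\mathbf S)b_l$ and observe that

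$$N_a/2-\boldsymbol\sigma\cdot\mathbf S=\lambda_2P+(\lambda_1+1)(1-P)\ge m(1-G_Y).$$

We now assemble the boxes. If $O_Q$ are odd fermionic operators on disjoint boxes, then

$$\Big(\sum_QO_Q\Big)^\dagger\Big(\sum_QO_Q\Big)\le\sum_Q\{O_Q^\dagger,O_Q\}.\tag{10}$$

This is the positivity of anticommutators used in the representability conditions of Ref. [13].

For $\mathbf k\in X$ we have $k_x-\pi=o(1)$ and $k_yL=o(1)$. The normalized plane wave therefore differs by $o(1)$ in norm from its projection $\sum_Qf_{Q\mathbf k}$ on the column orbitals, and $\|f_{Q\mathbf k}\|^2\le L^2/V$. Define

$$\nu=\frac{L^2}V\sum_Q\langle2\Pi_2+\Pi_1\rangle .$$

By (8), (10) and the triangle inequality,

$$\langle n_{\mathbf k}\rangle^{1/2}\le\nu^{1/2}+\xi_{\mathbf k}+o(1),\qquad \xi_{\mathbf k}^2=\sum_\sigma\Big\langle\Big|\sum_Qd_\sigma(f_{Q\mathbf k})\Big|^2\Big\rangle,\tag{11}$$

where $|O|^2=O^\dagger O$. Parseval's identity and (9) give $\sum_{\mathbf k}\xi_{\mathbf k}^2\le5mV/L^2=o(N)$.

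For $\mathbf k\in Y$ we use the row orbitals, and (11) holds with $2-\nu$ in place of $\nu$. To bound $\xi_{\mathbf k}$, let $\chi_Q$ project on $N_Q\le M^{5/4}$ and write $d=d\chi_Q+d(1-\chi_Q)$. By Parseval's identity, (9) and (7), the first part contributes to $\sum_{\mathbf k}\xi^2_{\mathbf k}$ at most

$$\frac{CM^{5/4}}m\sum_Q\langle W_Q/N_Q\rangle\le CM^{-1/4}N .$$

By (10) and Markov's inequality, the second part contributes to each $\xi_{\mathbf k}^2$ at most

$$\frac{CL^2}V\sum_Q{\rm Prob}\big(N_Q>M^{5/4}-1\big)\le CM^{-1/4}.$$

The pockets contain $O(N)$ levels, so $\sum_{\mathbf k\in X\cup Y}\xi_{\mathbf k}=o(N)$ by the Schwarz inequality. Since $\langle n_{\mathbf k}\rangle\le2$, Eq. (6) follows from (11). ∎

We can now finish the proof of the Proposition. The Hamiltonian increases with $\delta$ and with $h$, so for the lower bound we may set $\delta=h=g$. The upper bound shows that Lemma 2 applies to the ground state. Put $\mu=E_F+g/2$. Since $n_{\mathbf k\downarrow}\ge(n_{\mathbf k}-1)_+$,

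$$\langle H\rangle-\mu N\ge\sum_{\varepsilon_{\mathbf k}\le\mu}\Big[(\varepsilon_{\mathbf k}-\mu)\langle n_{\mathbf k}\rangle+g\big(\langle n_{\mathbf k}\rangle-1\big)_+\Big].$$

By (6), at a cost $o(NE_F)$ we may impose $\langle n_{\mathbf k}\rangle\le\nu$ in $X$ and $\langle n_{\mathbf k}\rangle\le2-\nu$ in $Y$. We then minimize level by level. With $\omega_i=\frac12VD(\mu-ig)_+^2$, the minimum is

$$\begin{cases}-\omega_0-(\nu-1)\omega_1-(2-\nu)\omega_1,&\nu\ge1,\\ -\nu\omega_0-\omega_1-(1-\nu)\omega_2,&\nu\le1.\end{cases}$$

Both expressions are at least $-\omega_0-\omega_1$, and $\mu N-\omega_0-\omega_1=Ne(g)$. This proves (5). ∎

Let us next determine how the electrons respond to the field. From now on $0<\kappa<2$ and $0<\theta<1$ are fixed. Averages are taken in the canonical Gibbs state at a temperature with

$$T\ln(1/n)/E_F\to0 ,\tag{12}$$

which includes the limit $T=0$. The entropy is at most $N\ln(2e/n)$, so $\langle H\rangle\le E_0+o(NE_F)$.

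The operator $N_Y=\partial H/\partial\delta=\sum_{\mathbf k}\bar s_xs_yn_{\mathbf k}$ counts the electrons in the dispersive pocket. For any $\delta'$ and $h'$,

$$\langle H\rangle+(\delta'-\delta)\langle N_Y\rangle+(h'-h)\langle N_\downarrow\rangle\ge E_0(\delta',h').$$

Following Griffiths [14], we insert (5), vary $\delta'$ or $h'$ by a fixed fraction of $E_F$, and let that fraction tend to zero last. At $h=0$ we also use the symmetry between the two spins. The result is

$$\begin{aligned}h\le\delta-\theta E_F:&\qquad \frac{\langle N_Y\rangle}N=o(1),&&\frac{\langle N_\downarrow\rangle}N=\frac12-\frac h{4E_F}+o(1),\\ h\ge\delta+\theta E_F:&\qquad \frac{\langle N_Y\rangle}N=\frac12-\frac\kappa4+o(1),&&\frac{\langle N_\downarrow\rangle}N=o(1).\end{aligned}\tag{13}$$

In the limit (3), the magnetization thus jumps to saturation at $h=\delta$, and the dispersive pocket fills at the same field. By choosing $\kappa$ small we make this field an arbitrarily small fraction of $E_F$.

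We now turn to the conductivity. Let $v_{\mathbf k}=\partial\varepsilon_{\mathbf k}/\partial k_x$, and define

$$J=\sum_{\mathbf k}v_{\mathbf k}n_{\mathbf k},\qquad K=\sum_{\mathbf k}\frac{\partial v_{\mathbf k}}{\partial k_x}n_{\mathbf k}.$$

With the charge, $\hbar$ and $k_B$ set to one, the Kubo formula [15] for an electric field proportional to $e^{\eta t}$ is

$$\sigma_{xx}(\eta)=\frac1{\eta V}\Big[\langle K\rangle-\sum_{\alpha,\beta}\frac{(\rho_\alpha-\rho_\beta)(E_\beta-E_\alpha)\,|J_{\alpha\beta}|^2}{(E_\beta-E_\alpha)^2+\eta^2}\Big].\tag{14}$$

Here $E_\alpha$ are the exact many-body levels and $\rho_\alpha$ their Gibbs weights, so all vertex corrections are included. The parameter $\eta>0$ plays the role of an extrinsic relaxation rate, and $\eta\to0$ is the clean dc limit. Every term of the sum is nonnegative, and therefore

$$\langle K\rangle-\frac\Gamma{\eta^2}\le\eta V\sigma_{xx}\le\langle K\rangle,\qquad \Gamma=\langle[J,[H,J]]\rangle .\tag{15}$$

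From (2), $\partial v_{\mathbf k}/\partial k_x=4\bar s_xs_y-4s_xs_y+O(\gamma^2+\delta)$. Since $4s_xs_y\le\varepsilon_{\mathbf k}/2$, this gives

$$\langle K\rangle=4\langle N_Y\rangle+o(N).\tag{16}$$

Only the interaction contributes to $\Gamma$. With $A_{\mathbf r}=c_{\mathbf r\downarrow}c_{\mathbf r\uparrow}$, $A'_{\mathbf r}=[A_{\mathbf r},J]$ and $A''_{\mathbf r}=[A'_{\mathbf r},J]$,

$$\Gamma=U\sum_{\mathbf r}\big\langle2A_{\mathbf r}'^\dagger A'_{\mathbf r}-A_{\mathbf r}^\dagger A''_{\mathbf r}-A_{\mathbf r}''^\dagger A_{\mathbf r}\big\rangle .$$

Each term of $A'$ and $A''$ is a product of two bounded annihilation operators. One of them has spin down, and at least one carries a factor $v_{\mathbf k}$. Also $v_{\mathbf k}^2\le C\varepsilon_{\mathbf k}$, because $\varepsilon_{\mathbf k}$ is nonnegative with bounded second derivatives. Finally, $\sum_{\mathbf r}A_{\mathbf r}^\dagger A_{\mathbf r}$ is bounded by $N_\downarrow$ and by $H/U$. The Schwarz inequality then gives

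$$\Gamma\le C\min\big(\langle N_\downarrow\rangle,\langle H\rangle\big).\tag{17}$$

We arrive at the main result.

**Theorem.** *Fix $U>0$, $0<\kappa<2$ and $0<\theta<1$. The following hold in the limit (3), (12).*

*(i) If $0\le h\le\delta-\theta E_F$, then $\eta\sigma_{xx}\le o(n)$, uniformly in $\eta>0$.*

*(ii) If $h\ge\delta+\theta E_F$ and $\eta^2/E_F\to\infty$, then $\eta\sigma_{xx}=(2-\kappa)n+o(n)$.*

*(iii) If $h\ge(1+\kappa/2+\theta)E_F$, the conclusion of (ii) holds uniformly for $\eta\ge e^{-\theta E_F/4T}$. At $T=0$ this means all $\eta>0$.*

*In cases (ii) and (iii), the conductivity in zero field is therefore at most $o(1)$ times the conductivity in the field $h$, at the same $n$, $T$ and $\eta$.*

*Proof.* Part (i) follows from (13), (15) and (16). So does part (ii), because (17) gives $\Gamma\le CNE_F$.

For part (iii) we need an exponentially small bound on $N_\downarrow$. Let $Z_q$ be the partition function of $q$ free spinless fermions in the band (2), and put $\mu'=(1+\kappa/2+\theta/4)E_F$. By (4), at least $(1+\theta/5)N$ levels lie below $\mu'$. For $q\le N$, any configuration of $q-1$ fermions leaves at least $\theta N/5$ of them empty. Hence $qZ_q\ge(\theta N/5)e^{-\mu'/T}Z_{q-1}$, and so

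$$Z_{q-1}\le\zeta Z_q,\qquad \zeta=(5/\theta)e^{\mu'/T}.$$

The partition function of (1) obeys $Z(h)\ge Z_N$, as we see by keeping only the polarized states. Dropping the repulsion gives

$$Z(h')\le\sum_qZ_{N-q}Z_q\,e^{-qh'/T}\le Z_N\exp\big(V\zeta e^{-h'/T}\big).$$

Jensen's inequality now yields

$$\langle N_\downarrow\rangle\le\ln\frac{Z(h-T)}{Z(h)}\le CVe^{-3\theta E_F/4T}.$$

By (17) and (12),

$$\frac{\Gamma}{\eta^2N}\le\frac Cn\,e^{-\theta E_F/4T}\to0 .$$

At $T=0$ both $\langle N_\downarrow\rangle$ and $\Gamma$ vanish exactly. Equations (13), (15) and (16) complete the proof. ∎

The effect is due to correlation. For $U=0$ we have $\Gamma=0$. Take $T=0$ and $\kappa<1$. In any field, the density in $X$ then exceeds that in $Y$ by an amount between $D\delta$ and $2D\delta$. It follows that

$$2-2\kappa+o(1)\le\eta\sigma_{xx}/n\le2-\kappa+o(1)\qquad(U=0,\ \text{all }h).$$

For small $\kappa$ the free electrons have almost no magnetoresistance. With any $U>0$, in the same band and at the same density, the magnetoresistance tends to $-100\%$.

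For a current along $y$, the same argument applies with $N-N_Y$ in place of $N_Y$. It gives $\eta\sigma_{yy}\le4n+o(n)$ in zero field, and $\eta\sigma_{yy}=(2+\kappa)n+o(n)$ in cases (ii) and (iii). The resistivity along $y$ therefore rises by less than a factor of two, and the direction-averaged resistivity still falls by an unbounded factor.

The proposal of Ref. [4] was prompted by $\tau$-type organic conductors, whose negative magnetoresistance shows some hysteresis. The jump in (13) suggests one way in which the two features can occur together. Those materials have a different, two-band dispersion, however, and we make no quantitative claim about them.

The theorem has three limitations. It is asymptotic, and gives no estimate at the particular point $t'=0.5|t|$, $n=0.4$. It needs the distortion $\delta$, although $\delta/E_F$ may be as small as we like. For fields much weaker than $E_F$, we have proved the jumps of the magnetization and of the total optical weight $\langle K\rangle$, but the jump of $\sigma_{xx}$ only for $\eta\gg\sqrt{E_F}$. A proof that the polarization is exactly complete throughout case (ii) would remove this last restriction at $T=0$.

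**References**

[1] H. Yamada and S. Takada, Prog. Theor. Phys. **48**, 1828 (1972); K. Ueda, Solid State Commun. **19**, 965 (1976).

[2] J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963).

[3] A. Mielke, J. Phys. A **24**, L73 (1991); H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992).

[4] R. Arita, K. Kuroki and H. Aoki, Phys. Rev. B **61**, 3207 (2000); cond-mat/9911154.

[5] J. Zhang *et al.*, arXiv:2105.08888.

[6] V. Calvera, A. Valenti, S. D. Huber, E. Berg and S. A. Kivelson, arXiv:2406.12825; Z. M. Raines and A. V. Chubukov, arXiv:2409.18934; Y.-C. Lee, N. V. Prokof'ev and A. V. Chubukov, arXiv:2607.13675.

[7] M. S. Hossain *et al.*, arXiv:2011.06721.

[8] E. Müller-Hartmann, J. Low Temp. Phys. **99**, 349 (1995); see also P. Pieri, S. Daul, D. Baeriswyl, M. Dzierzawa and P. Fazekas, Phys. Rev. B **54**, 9250 (1996).

[9] R. Hlubina, S. Sorella and F. Guinea, Phys. Rev. Lett. **78**, 1343 (1997); R. Hlubina, Phys. Rev. B **59**, 9600 (1999); J. Wang and P. Pieri, arXiv:2606.16912.

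[10] E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[11] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[12] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955); K. Kubo and N. Ohata, J. Phys. Soc. Jpn. **33**, 21 (1972).

[13] R. M. Erdahl, Int. J. Quantum Chem. **13**, 697 (1978).

[14] R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964).

[15] W. Kohn, Phys. Rev. **133**, A171 (1964); P. F. Maldague, Phys. Rev. B **16**, 2437 (1977); D. J. Scalapino, S. R. White and S. C. Zhang, Phys. Rev. B **47**, 7995 (1993).
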